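\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\asy}{\mathrm{a}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Exclusion process from weak to strong asymmetry]
{The free energy of the boundary driven exclusion process,
uniformly from weak to strong asymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the simple exclusion process on $N+1$ sites with reservoirs at
the endpoints. The bulk asymmetry and the four boundary rates may depend on
$N$ in any way, provided the effective boundary densities stay away from $0$
and $1$. We prove that the logarithm of the stationary probability of each
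configuration is given, up to normalization, by an explicit one-dimensional
variational problem, with an error $O(N^{1/3})$ which is uniform in all the
rates. The exponent $1/3$ is optimal. As a consequence, the functional of
Derrida, Lebowitz, and Speer governs the large deviations of the density
whenever the macroscopic field diverges, at any speed, in both the fan and
the shock region. We also obtain the free energy of the weakly asymmetric
process with Robin boundary conditions.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

In a stationary state maintained by reservoirs, the role of the free energy is
played by the large deviation rate function of the empirical density. This
functional is typically nonlocal, and it has been computed for only a few
models. The main example is the exclusion process on $\{0,\dots,N\}$.
Particles jump to empty neighboring sites, at rate $1$ to the right and $q$ to
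the left. They enter and leave at rates $\alpha$, $\gamma$ on the left and at
rates $\delta$, $\beta$ on the right. We denote the stationary state by
$\mu^N$ and call $E=N\log(1/q)$ the field.

Two regimes have been studied. In the first, $E$ is fixed and the reservoirs
impose Dirichlet boundary conditions. Enaud and Derrida \cite{ED} computed the
rate function when it is given by a concave maximization problem. Bertini,
Gabrielli, and Landim \cite{BGL} derived their formula from the dynamical
large deviations. They also proved that, as the field diverges, it
$\Gamma$-converges to the functional which Derrida, Lebowitz, and Speer
\cite{DLS} had found for fixed $q<1$. The remaining values of the field, for
which the supremum becomes an infimum, were treated in \cite{BDGJL}. For slow
reservoirs the rate function is known in the symmetric case $q=1$
\cite{DHS,BEL,LV}.

In the second regime all the rates are fixed. The formula of \cite{DLS} was
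proved by Bryc and Zatitskii \cite{BZ} for the totally asymmetric process, see
also \cite{GI}, and by Hegde and Yang \cite{HY} for $q<1$ in the fan region.
An extension to the shock region under Liggett's condition
$\gamma=q(1-\alpha)$, $\delta=q(1-\beta)$, based on \cite{Bryc}, is announced
in \cite{HY} and discussed in \cite{SY}.

The two regimes are linked in \cite{BGL} by an iterated limit, first
$N\to\infty$ and then $|E|\to\infty$. This gives no information when
$1\ll |E|\ll N$, for instance on the KPZ scale $|E|\sim\sqrt N$. For the
two-point function the two limits are in fact known not to commute
\cite{DELO}.

We prove here one estimate which holds across all these regimes. For each
configuration $\eta$, with empirical density $\pi^N(\eta)$,
\begin{equation}\label{intro}
\log\mu^N(\eta)\;=\;-N\,U(\pi^N(\eta))\;+\;c\;+\;O(N^{1/3})\;.
\end{equation}
Here $c$ is a normalization and $U$ is the extremal value of the trial
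functional of \cite{ED,BGL,BDGJL}, completed by two explicit boundary terms.
The error is controlled by the effective densities of the reservoirs alone. It
is uniform in the field and in the strength of the contacts, and its order
cannot be improved.

It follows that the iterated limit of \cite{BGL} can be replaced by an
arbitrary joint limit, and $\Gamma$-convergence by uniform convergence with a
rate. We also obtain the large deviation principle in the shock region without
Liggett's condition, and for the weakly asymmetric process with Robin boundary
conditions. We are not aware of earlier proofs of these statements. As in
\cite{BGL}, effective densities equal to $0$ or $1$ are not treated. For fixed
rates with $q<1$ these cases lie in the fan region, where \cite{HY} applies.

Our method is static. In Section~\ref{s:comp} we show that the recursion
behind the matrix method \cite{Lig,DEHP} obeys a comparison principle. It is
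therefore enough to find positive sub- and supersolutions, which exist even
when the usual exact representations diverge or change sign. In
Section~\ref{s:fan} they are modelled on the representation of \cite{ED} and
its two-layer form \cite{BLD,HY}. In Section~\ref{s:shock} they are modelled
on the superpositions of shock measures which are stationary for special
values of the rates \cite{MS,Sch}. Section~\ref{s:lim} deals with the limiting
functionals and with the optimality of \eqref{intro}.

\section{Notation and Results}\label{s:res}

\subsection*{The boundary driven exclusion process}

Let $\Sigma_n:=\{0,1\}^{\{0,\dots,n\}}$ and fix $N\ge2$. The process on
$\Sigma_N$ has the following transitions. Across each bond, $10\to01$ at rate
$1$ and $01\to10$ at rate $q$. At site $0$, $0\to1$ at rate $\alpha$ and
$1\to0$ at rate $\gamma$. At site $N$, $1\to0$ at rate $\beta$ and $0\to1$ at
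rate $\delta$. We take $\alpha,\beta>0$, $\gamma,\delta\ge0$ and, unless
otherwise stated, $q>0$. Set
\[
\epsilon:=-\log q\;,\quad E:=N\epsilon\;,\quad
\psi_-:=\log(\alpha/\gamma)\;,\quad \psi_+:=\log(\delta/\beta)\;,
\]
where $\psi_\pm$ may be infinite. By reflecting the lattice and changing the
time unit if necessary, we always assume that
\begin{equation}\label{orient}
\alpha\beta\ge\gamma\delta q^N\;,\qquad\text{that is,}\qquad
\psi_+-\psi_-\le E\;.
\end{equation}
The strictly monotone functions
\[
g_-(x):=\alpha(1+e^{-x})-\gamma(1+e^{x})\;,\qquad
g_+(x):=\beta(1+e^{x})-\delta(1+e^{-x})
\]
vanish at $\psi_-$ and $\psi_+$ respectively. Define the effective chemical
potentials $\varphi_\pm$, and the number $\Theta$, by
\[
g_\pm(\varphi_\pm)=(1-q)\vee0\;,\qquad \Theta:=1+|\varphi_-|+|\varphi_+|\;.
\]
For $q<1$, $e^{\varphi_\pm}/(1+e^{\varphi_\pm})$ are the usual effective
densities. We assume that $\varphi_\pm$ exist in $\bb R$. This excludes only
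the cases $\gamma=0$, $\alpha\ge1-q$ and $\delta=0$, $\beta\ge1-q$.

The model of \cite{BGL} corresponds to $\alpha=r_-$, $\gamma=q(1-r_-)$,
$\beta=1-r_+$, $\delta=qr_+$ with $r_\pm\in(0,1)$ fixed. For it, $\Theta$ is
bounded uniformly in $N$ and in the field.

Let $\mc M$ be the set of measurable $\rho:[0,1]\to[0,1]$ with the weak
topology. It is compact and is metrized by
$d(\rho,\rho'):=\sup_u|\int_0^u(\rho-\rho')|$. The empirical density is
$\pi^N(\eta)(u):=\eta_{\lfloor Nu\rfloor}$. We write $\osc f:=\sup f-\inf f$.

\subsection*{The nonequilibrium free energy}

Let $s(r):=r\log|r|+(1-r)\log|1-r|$ and
\[
h(r,x):=(1-r)x-\log(1+e^x)\;,\qquad
\ell_E(v):=\frac{v\log|v|-(v-E)\log|v-E|}{E}\;,
\]
with $0\log 0=0$ and $\ell_0(v):=1+\log|v|$. With $\kappa:=E/(1-q)$, and
$\kappa:=N$ if $q=1$, set
\[
v_\pm(x):=E-\kappa\,g_\pm(x)\;,\qquad\text{so that}\qquad
v_\pm(\varphi_\pm)=0\wedge E\;.
\]
Suppose first that \eqref{orient} is strict and $\varphi_-\ne\varphi_+$. In the
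\emph{fan case} $\varphi_->\varphi_+$, let $\mc I:=(-\infty,0\wedge E]$. In the
\emph{shock case} $\varphi_-<\varphi_+$, which forces $E>0$, let
$\mc I:=[0,E]$. The function $\ell_E$ is concave on $\mc I$ in the first case
and convex in the second.

Let $\mc F$ be the set of absolutely continuous $\varphi:[0,1]\to\bb R$ such
that $\varphi'$ (a.e.), $v_-(\varphi(0))$, and $v_+(\varphi(1))$ belong to
$\mc I$. We call such profiles \emph{admissible}. They are monotone and take
values between $\varphi_-$ and $\varphi_+$. Let $B_\pm$ be primitives of
\begin{equation}\label{B}
B_-'=\ell_E'\circ v_-\;,\qquad B_+'=-\,\ell_E'\circ v_+
\end{equation}
on $\{v_\pm\in\mc I\}$, extended to the endpoints by continuity (with the
value $-\infty$ if $E=0$). Define
\[
\mc G(\rho,\varphi):=\int_0^1\!du\,\big\{h(\rho,\varphi)+\ell_E(\varphi')\big\}
+B_-(\varphi(0))+B_+(\varphi(1))\;,
\]
\begin{equation}\label{U}
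U(\rho):=\begin{cases}
\sup_{\varphi\in\mc F}\mc G(\rho,\varphi)&\text{in the fan case,}\\
\inf_{\varphi\in\mc F}\mc G(\rho,\varphi)&\text{in the shock case.}
\end{cases}
\end{equation}
The natural boundary conditions of this problem are
$\varphi'(0)=v_-(\varphi(0))$ and $\varphi'(1)=v_+(\varphi(1))$. They are Robin
conditions for the density $e^\varphi/(1+e^\varphi)$.

There remains the \emph{product case}. If equality holds in \eqref{orient},
let $\bar\varphi(u):=\psi_-+Eu$. If $\varphi_-=\varphi_+$, let
$\bar\varphi:=\varphi_-$. As is well known, $\mu^N$ is then the product measure
with chemical potentials $\bar\varphi(i/N)$. We set $\mc F:=\{\bar\varphi\}$
and $U(\rho):=\int_0^1h(\rho,\bar\varphi)\,du$.

In all cases the free energy is
\begin{equation}\label{S}
S(\rho):=\int_0^1\!du\,s(\rho)+U(\rho)-A\;,
\end{equation}
where the constant $A$ is chosen so that $\min S=0$. Note that $S$ depends on
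$N$ and on the rates only through $E$ and the functions $v_\pm$.

\begin{theorem}\label{t:main}
There is a universal constant $C$ such that, for all $N\ge2$ and all rates,
\[
\osc_{\eta\in\Sigma_N}\big\{\log\mu^N(\eta)+N\,U(\pi^N(\eta))\big\}
\;\le\;C\,\big(N^{1/3}\Theta^{2/3}+\Theta\big)\;.
\]
\end{theorem}

\begin{theorem}\label{t:sharp}
Fix rates, independent of $N$, with $0<q<1$ and $\varphi_->\varphi_+$. There is
$c_0>0$ such that the oscillation in Theorem~\ref{t:main} is at least
$c_0N^{1/3}$ for all large $N$.
\end{theorem}

Theorem~\ref{t:main} yields a large deviation principle, in Laplace form, which
is uniform in the rates.

\begin{corollary}\label{t:unif}
For each $\Theta_0$ and each continuous $f:\mc M\to\bb R$,
\[
\lim_{N\to\infty}\;\sup\;\Big|\frac1N\log\sum_{\eta}\mu^N(\eta)\,
e^{-Nf(\pi^N(\eta))}+\min_{\mc M}\,(f+S)\Big|=0\;,
\]
where the supremum is over all rates with $\Theta\le\Theta_0$.
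\end{corollary}

\subsection*{The weakly asymmetric limit}

From now on, large deviation principles refer to $\mu^N\circ(\pi^N)^{-1}$ and
have speed $N$.

\begin{theorem}\label{t:robin}
Let the rates depend on $N$ in such a way that $E$, $\psi_-$, $\psi_+$ converge
to finite limits, denoted by the same letters, and $N\alpha\to A_-$,
$N\beta\to A_+$ with $A_\pm\in(0,\infty]$. Then the large deviation principle
holds with the rate function \eqref{S} built from $E$ and
\begin{align*}
v_-(x)&=E-A_-(1+e^{-x})(1-e^{x-\psi_-})\;,\\
v_+(x)&=E-A_+(1+e^{x})(1-e^{\psi_+-x})\;.
\end{align*}
If $A_-=\infty$, it is understood that $\varphi_-=\psi_-$, that $B_-$ is
omitted, and that $\varphi(0)=\psi_-$ is imposed. The same convention applies
on the right.
\end{theorem}

For $A_\pm=\infty$ we recover, up to an affine change of the interval, the
functionals of \cite{ED,BGL,BDGJL}. For $E=0$ we recover that of
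\cite{DHS,BEL}. We do not discuss the dynamical variational problem with Robin
conditions.

\subsection*{The asymmetric limit}

If $\varphi_-\ge\varphi_+$, let $U_\asy(\rho)$ be the supremum of
$\int_0^1h(\rho,\varphi)\,du$ over the nonincreasing
$\varphi:[0,1]\to[\varphi_+,\varphi_-]$. If $\varphi_-<\varphi_+$, let
\[
U_\asy(\rho):=\min_{y\in[0,1]}\Big\{\int_0^y\!du\,h(\rho,\varphi_-)
+\int_y^1\!du\,h(\rho,\varphi_+)\Big\}\;.
\]
Define $S_\asy$ by \eqref{S} with $U_\asy$ in place of $U$. This is the
functional of \cite{DLS}.

\begin{theorem}\label{t:asy}
For each $\Theta_0$ there is a constant $C_0$ such that the following holds for
all $N\ge 2$ and all rates with $\Theta\le\Theta_0$ and $E\ge2$.
\begin{enumerate}
\item[(i)] $\osc_{\mc M}(U-U_\asy)\le C_0\,E^{-1}\log E$, and the same bound
holds for $\sup_{\mc M}|S-S_\asy|$.
\item[(ii)] Allowing also $q=0$, in which case $E^{-1}\log E:=0$,
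\[
\osc_{\eta\in\Sigma_N}\Big\{\frac1N\log\mu^N(\eta)+U_\asy(\pi^N(\eta))\Big\}
\le C_0\Big(N^{-2/3}+\frac{\log E}{E}\Big)\;.
\]
\end{enumerate}
In particular, along any sequence of rates such that $E\to+\infty$ and
$\varphi_\pm$ have finite limits, the large deviation principle holds with the
rate function $S_\asy$ of the limiting $\varphi_\pm$.
\end{theorem}

\section{A comparison principle}\label{s:comp}

In Sections \ref{s:comp}--\ref{s:shock} the constants $C$, and those implied by
$O(\cdot)$, are universal. The letter $c$ denotes a quantity which may depend
on $N$ and on the rates but not on the configuration. We set
\[
\Delta:=|\varphi_+-\varphi_-|\;,\qquad L:=\Theta+\log N\;,\qquad
R:=N^{1/3}\Theta^{2/3}+\Theta\;,
\]
so that $L\le CR$.

We regard configurations as words. Let $\mu^n$ be the stationary state on
$\Sigma_n$ with the same five rates. For $n=0$ both reservoirs act on the only
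site. For a function $F$ on words consider the relations
\begin{equation}\label{rel}
\begin{aligned}
F(\zeta10\zeta')-qF(\zeta01\zeta')&=\lambda\,[F(\zeta1\zeta')+F(\zeta0\zeta')]\;,\\
\alpha F(0\zeta)-\gamma F(1\zeta)&=\lambda\,F(\zeta)\;,\\
\beta F(\zeta1)-\delta F(\zeta0)&=\lambda\,F(\zeta)\;,
\end{aligned}
\end{equation}
in which the words on the left belong to $\Sigma_n$, $1\le n\le N$.

By \cite{DEHP}, $\mu^n(\eta)$ is proportional to
$\langle W|\prod_i[\eta_i\mb D+(1-\eta_i)\mb E]|V\rangle$ whenever
$\mb D\mb E-q\mb E\mb D=\mb D+\mb E$,
$\langle W|(\alpha\mb E-\gamma\mb D)=\langle W|$,
$(\beta\mb D-\delta\mb E)|V\rangle=|V\rangle$, and the products converge and
have nonzero sum. Such matrices exist if $q<1$ and $\varphi_->\varphi_+$
\cite{ED}, see also \cite[Section 2.1]{HY}. For these rates, \eqref{rel} thus
holds with $\mu^n$ on the left, $\mu^{n-1}$ on the right, and $\lambda=J_n$.
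Summing the second relation over $\zeta$ shows that $J_n$ is the mean current.
All these quantities are rational functions of the rates, regular wherever the
process is irreducible. Hence the identities hold for all rates.

A finite function $F\ge0$ is a \emph{supersolution}, resp.\ a
\emph{subsolution}, with constant $\lambda>0$ if \eqref{rel} holds with $\ge$,
resp.\ $\le$, in place of $=$.

Call \emph{moves} the transformations $\zeta10\zeta'\to\zeta01\zeta'$,
$0\zeta\to1\zeta$, and $\zeta1\to\zeta0$. For a move $\eta\to\eta'$, the
corresponding relation reads $F(\eta)=rF(\eta')+\lambda\,TF$. Here $r$ is $q$,
$\gamma/\alpha$, or $\delta/\beta$, and $T$ is a positive linear form in the
values of $F$ on $\Sigma_{n-1}$, of total mass $2$, $1/\alpha$, or $1/\beta$.

Each $\eta\in\Sigma_n$ lies on a cycle of $n+2$ moves which uses each bond and
each reservoir once. Indeed, take the rightmost particle out through the right
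end, bring the next particle to the place it occupied, and so on. Finally
inject a particle and bring it to the place of the leftmost one. If $\eta$ is
empty, let one particle cross the system. Iterating along this cycle we get
\begin{equation}\label{loop}
(1-\theta_n)\,F=\lambda\,\mc R_nF\quad\text{on }\Sigma_n\;,\qquad
\theta_n:=\frac{\gamma\delta q^n}{\alpha\beta}\;.
\end{equation}
Here $\mc R_n$ is a nonnegative matrix, with no zero row, acting on the
restriction of $F$ to $\Sigma_{n-1}$. For super- and subsolutions \eqref{loop}
holds with $\ge$ and $\le$ respectively. Moreover
\begin{equation}\label{rec}
\mu^n\ \text{ is proportional to }\ \mc R_n\mu^{n-1}\;.
\end{equation}
This follows from \eqref{loop} if $\theta_n\ne1$, and by continuity otherwise.

\begin{lemma}\label{l:comp}
Let $F^-$ be a subsolution and $F^+$ a supersolution with the same constant.
Let $0\le m\le N$ and assume that $\theta_n<1$ for $m<n\le N$. If
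$c_-F^-\le\mu^m\le c_+F^+$ on $\Sigma_m$, with $c_\pm>0$, then
$c_-F^-\le z\,\mu^N\le c_+F^+$ on $\Sigma_N$ for some $z>0$.
\end{lemma}

\begin{proof}
Apply successively the order preserving operators
$\lambda(1-\theta_n)^{-1}\mc R_n$, $m<n\le N$, and use \eqref{loop} and
\eqref{rec}.
\end{proof}

\begin{lemma}\label{l:lip}
Multiply $q,\alpha,\beta,\gamma,\delta$ by $e^{a_0},\dots,e^{a_4}$. Then
$\log\mu^n(\eta)$ changes by at most $2(n+1)(n|a_0|+|a_1|+\dots+|a_4|)$.
\end{lemma}

\begin{proof}
The entries of $\mc R_k$, $k\le n$, are sums of monomials with positive
coefficients. Each monomial has degree between $0$ and $n$ in $q$, and degree
$-1$, $0$, or $1$ in each boundary rate. The same is true of the weights
$\beta+\gamma$, $\alpha+\delta$ of $\mu^0$. The claim follows from \eqref{rec}.
\end{proof}

\begin{lemma}\label{l:small}
We have $\osc\log\mu^0\le C\Theta$. If $q<1$, then
$\osc\log\mu^n\le C[\Theta-\log(1-q)]$ for $n\le3$.
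\end{lemma}

\begin{proof}
The definition of $\varphi_-$ gives
\[
\gamma\le\alpha e^{-\varphi_-}\;,\qquad
1-q\le\alpha(1+e^{-\varphi_-})\;,\qquad
\alpha\le\gamma e^{\varphi_-}+(1-q)\vee0\;,
\]
and symmetric bounds hold on the right. Hence $\alpha+\delta$ and
$\beta+\gamma$ agree up to a factor $3e^\Theta$, which is the first claim. If
$q<1$, the same bounds show that each move satisfies $r\le e^\Theta$,
$T1\le e^\Theta/(1-q)$, and $r+T1\ge e^{-\Theta}$. One of the first three moves
of each cycle is a bulk move, for which $T1=2$. For $n\le3$ the row sums of
$\mc R_n$ therefore lie between $e^{-C\Theta}$ and $e^{C\Theta}/(1-q)$, and we
conclude by \eqref{rec}.
\end{proof}

We end this section by discretizing \eqref{U}. A vector
$(\varphi_0,\dots,\varphi_N)$ is \emph{admissible} if its linear interpolation
on the grid $\{i/N\}$ is. Set
\[
G(\eta,\varphi):=\sum_{i=0}^Nh(\eta_i,\varphi_i)
+\sum_{i=1}^N\ell_E\big(N(\varphi_i-\varphi_{i-1})\big)
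+NB_-(\varphi_0)+NB_+(\varphi_N)\;.
\]
Let $G_*(\eta)$ be the supremum of $G(\eta,\cdot)$ over admissible vectors in
the fan case, and its infimum in the shock case. Since $|\partial_xh|\le1$,
each monotone $\varphi$ with values between $\varphi_-$ and $\varphi_+$
satisfies
\begin{equation}\label{riem}
N\int_0^1\!du\,h(\pi^N(\eta),\varphi)
=\sum_{i=0}^Nh\big(\eta_i,\varphi(i/N)\big)+O(\Theta)\;.
\end{equation}
This proves Theorem~\ref{t:main} in the product case. In the other cases, by
Jensen's inequality, replacing $\varphi$ with its interpolation can only
increase (fan) or decrease (shock) the term $\int\ell_E(\varphi')$. Thus
$NU(\pi^N(\eta))=G_*(\eta)+O(\Theta)$, and it remains to prove that
\begin{equation}\label{goal}
\log\mu^N(\eta)=-G_*(\eta)+c+O(R)\;.
\end{equation}

\section{The fan case}\label{s:fan}

In this section $\varphi_+-\varphi_-<0\wedge E$, and $\theta_n<1$ for all
$n\le N$. Indeed, $\theta_n\le e^{-\Delta}$ if $q\le1$, and
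$\theta_n\le\theta_N$ if $q>1$.

Let $[t]:=(1-q^t)/(1-q)$, with $[t]:=t$ if $q=1$, so that $[t+1]-q[t]=1$. For
$t>0$ let $x_\pm(t)$ be the solution to $g_\pm(x)=1/[t]$. As $t$ runs through
$(0,\infty)$, $x_-$ increases from $-\infty$ to $\varphi_-$ and $x_+$ decreases
from $+\infty$ to $\varphi_+$. Both are integrable at $0$. Set
\[
\Psi_\pm(t):=\pm\int_0^t\!d\tau\,x_\pm(\tau)\quad (t\ge0)\;,\qquad
\Psi_\pm(t):=-\infty\quad(t<0)\;.
\]
These functions are concave and $\Psi_\pm'\ge\pm\varphi_\pm$.

Given nonnegative functions $w_-,w,w_+$ on $\bb R$, consider the function of
$\eta\in\Sigma_n$
\begin{equation}\label{two}
\sum_{\xi\in\Sigma_n}\int_{\bb R}\!dt_0\;w_-(t_0)\,w(t_1)\cdots w(t_n)\,
w_+(t_{n+1})\;,\qquad t_{i+1}:=t_i+\eta_i-\xi_i\;.
\end{equation}
We use three choices:
\begin{align*}
F:&\qquad w_\pm(t)=e^{\Psi_\pm(t)}\;,&&w(t)=[t]\,\mb 1\{t>0\}\;,\\
F^-:&\qquad w_\pm(t)=e^{\Psi_\pm(t+1)}\;,&&w(t)=[t]\,\mb 1\{t>0\}\;,\\
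F^+:&\qquad w_\pm(t)=e^{\Psi_\pm(t-1)}\;,&&w(t)=[t]\,\mb 1\{t\ge1\}\;.
\end{align*}
The integrals converge for $n\le N$ because $\varphi_+-\varphi_-<0\wedge E$.

\begin{lemma}\label{l:two}
On $\Sigma_N$ we have $\log\mu^N=\log F+c+O(\Theta)$.
\end{lemma}

\begin{proof}
We first show that $F^-$ is a subsolution and $F^+$ a supersolution, with
$\lambda=1$.

Consider the bulk relation at the sites $i,i+1$. The words containing $10$ and
$01$ give the same value to all the variables except $t_{i+1}$. The left hand
side of \eqref{rel} is thus \eqref{two} with the factor $w(t_{i+1})$ replaced
by $w(\tau+1)-qw(\tau)$, where $\tau=t_i-\xi_i$. If this factor is replaced by
$1$ we get the right hand side, with $1-\xi_i$ as the new letter. For $F^-$ the
factor is at most $1$ for every $\tau$. For $F^+$ only $t_i\ge1$ contributes,
so that $\tau\ge0$ and the factor is at least $1$.

At the left boundary, the left hand side of \eqref{rel} is obtained from the
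right hand side by replacing $w_-(t)$ with
\begin{equation}\label{bdry}
w(t)\big\{\alpha\,[w_-(t)+w_-(t+1)]-\gamma\,[w_-(t)+w_-(t-1)]\big\}\;.
\end{equation}
For $t>0$ let $y=e^{\Psi_-'(t)}$, so that
$\alpha(1+y)-\gamma(1+1/y)=1/[t]$. For $F^-$, concavity gives
$w_-(t+1)\le y\,w_-(t)$ and $w_-(t-1)\ge w_-(t)/y$. Hence \eqref{bdry} is at
most $w_-(t)$, and this is trivial for $t\le0$. For $F^+$ and $t\ge1$ the two
inequalities are reversed, so \eqref{bdry} is at least $w_-(t)$. For $t<1$ both
quantities vanish. The right boundary is treated in the same way.

On $\Sigma_0$ the three functions coincide, by translation of $t_0$. There
$F(1)=I_0+I_1$ and $F(0)=I_0+I_{-1}$, where
$I_j:=\int e^{\Psi_-(t)+\Psi_+(t+j)}dt$. Since $\Psi_\pm'\ge-\Theta$, we have
$I_{\pm1}\le e^\Theta I_0$. By Lemma~\ref{l:small}, Lemma~\ref{l:comp} applies
with $m=0$ and $c_+/c_-\le e^{C\Theta}$. Finally, the bounds
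$\Psi_\pm'\ge\pm\varphi_\pm$ give $F^-\ge e^{-\Theta}F$ and $F^+\le e^\Theta F$.
\end{proof}

Set $\Psi_0:=\Psi_-$, $\Psi_{N+1}:=\Psi_+$, and
$\Psi_i(t):=\log([t]\mb 1\{t>0\})$ for $1\le i\le N$. Each $\Psi_i$ is strictly
concave on $(0,\infty)$ and $\Psi_i'(0+)=+\infty$. Write
$\Psi(t):=\sum_{i=0}^{N+1}\Psi_i(t_i)$. Given $\eta$ and $\xi$, the vector $t$
in \eqref{two} is determined by $t_0$. Let $M(\eta,\xi)$ be the maximum of
$\Psi(t)$ over $t_0$.

\begin{lemma}\label{l:width}
On $\Sigma_N$ we have $\log F(\eta)=\log\sum_\xi e^{M(\eta,\xi)}+c+O(L)$.
\end{lemma}

\begin{proof}
Let $\Phi$ and $\tilde\Phi$ be the functions $t_0\mapsto\Psi(t)$ associated
with two pairs $(\eta,\xi)$, and let $\tau$, $\tilde\tau$ be their maximizers.
Set $\Psi_i':=+\infty$ on $(-\infty,0]$ and $k:=2N+2$. Since
$|t_i-t_0|\le N+1$, concavity gives $\Phi'(\cdot+k)\le\tilde\Phi'$, and the
same with the roles exchanged. Hence $|\tau-\tilde\tau|\le k$ and, for $r\ge0$,
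\[
\Phi'(\tau+2k+r)\le\tilde\Phi'(\tilde\tau+r)\;,\qquad
\Phi'(\tau-2k-r)\ge\tilde\Phi'(\tilde\tau-r)\;.
\]
Integrating, $\int e^{\Phi-\max\Phi}\le4k+\int e^{\tilde\Phi-\max\tilde\Phi}$.
The last integral is at least $1/\Theta$ because $\tilde\Phi'\ge-\Theta$. These
integrals therefore agree, for all pairs, up to a factor $1+4k\Theta$.
\end{proof}

We next relax the condition $\xi_i\in\{0,1\}$. Fix $\eta$ and let
\[
H(t):=\Psi(t)-\sum_{i=0}^Ns(\eta_i+t_i-t_{i+1})
\]
on the set of $t\in[0,\infty)^{N+2}$ for which the arguments of $s$ lie in
$[0,1]$. The function $H$ is concave and tends to $-\infty$ at infinity. At
each boundary point it either equals $-\infty$ or has infinite slope towards
the interior. It thus has an interior maximizer $\bar t$. Define
$\bar\xi_i:=\eta_i+\bar t_i-\bar t_{i+1}$ and
$\varphi_i:=\log[(1-\bar\xi_i)/\bar\xi_i]$. Then $\nabla H(\bar t\,)=0$ reads
\begin{equation}\label{crit}
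\Psi_0'(\bar t_0)=-\varphi_0\;,\qquad
\Psi_i'(\bar t_i)=\varphi_{i-1}-\varphi_i\quad(1\le i\le N)\;,\qquad
\Psi_{N+1}'(\bar t_{N+1})=\varphi_N\;.
\end{equation}

\begin{lemma}\label{l:dual}
The vector $\varphi$ is admissible and $H(\bar t\,)=-G_*(\eta)+c$.
\end{lemma}

\begin{proof}
For $t>0$ let $V(t):=E-\kappa/[t]$, an interior point of $\mc I$. Direct
computation gives, for $1\le i\le N$,
\[
V(t)=-N\Psi_i'(t)=v_\pm(x_\pm(t))\;,\qquad N\ell_E'(V(t))=-t\;.
\]
By \eqref{crit}, $\varphi_0=x_-(\bar t_0)$, $\varphi_N=x_+(\bar t_{N+1})$, and
$N(\varphi_i-\varphi_{i-1})=V(\bar t_i)$. So $\varphi$ is admissible and, by
\eqref{B},
\[
\partial_{\varphi_i}G(\eta,\varphi)=\bar\xi_i-\eta_i-\bar t_i+\bar t_{i+1}=0\;,
\qquad0\le i\le N\;.
\]
The functions $h(r,\cdot)$, $\ell_E$, and $B_\pm$ are concave, whence
$G(\eta,\varphi)=G_*(\eta)$.

Let $\Lambda_0:=NB_-\circ x_-$, $\Lambda_{N+1}:=NB_+\circ x_+$, and
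$\Lambda_i:=\ell_E\circ V$ for $1\le i\le N$. We have
$h(\eta_i,\varphi_i)-s(\bar\xi_i)=\varphi_i(\bar t_i-\bar t_{i+1})$. Summing by
parts and using \eqref{crit},
\[
H(\bar t\,)+G(\eta,\varphi)=\sum_{i=0}^{N+1}
\big\{\Psi_i(\bar t_i)-\bar t_i\Psi_i'(\bar t_i)+\Lambda_i(\bar t_i)\big\}\;.
\]
Since $\Lambda_i'(t)=t\Psi_i''(t)$ for every $i$, no term depends on $\bar t$.
\end{proof}

\begin{lemma}\label{l:tube}
Let $X_0=0,X_1,\dots,X_n$ have independent centered increments, bounded by $1$
and with variance at most $1/4$. For $k\ge9$, the probability that
$\max_i|X_i|<k$ is at least $(1-2/k^2)^n$.
\end{lemma}

\begin{proof}
Let $f(x):=[(1-x^2/k^2)\vee0]^2$ and let $Y$ be an increment. If
$|x|\ge k/\sqrt3+1$, then $f$ is convex on $[x-1,x+1]$ and
$\bb Ef(x+Y)\ge f(x)$. Otherwise $f(x)\ge1/4$, and $f''\ge-4/k^2$ gives
$\bb Ef(x+Y)\ge f(x)-1/(2k^2)$. In both cases
$\bb Ef(x+Y)\ge(1-2/k^2)f(x)$. Since $f$ vanishes outside $(-k,k)$, $f\le 1$,
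and $f(0)=1$, the claim follows by iteration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}: the fan case]
Let $P$ be the product measure on $\Sigma_N$ with means $\bar\xi_i$, so that
\[
\log P(\xi)=\sum_is(\bar\xi_i)-\sum_i\varphi_i(\xi_i-\bar\xi_i)\;.
\]
By concavity and \eqref{crit}, each vector $t$ associated with $\xi$ satisfies
$\Psi(t)\le\Psi(\bar t\,)-\sum_i\varphi_i(\xi_i-\bar\xi_i)$. Hence
$e^{M(\eta,\xi)}\le e^{H(\bar t\,)}P(\xi)$.

For the converse let $X_i:=\sum_{j<i}(\xi_j-\bar\xi_j)$ and
$k:=9+(N/\Theta)^{1/3}$. Suppose that $|X_i|<k$ for all $i\le N+1$. The choice
$t_0=\bar t_0+k$ gives $t_i=\bar t_i+k-X_i\in[\bar t_i,\bar t_i+2k]$. As
$\Psi_i$ is increasing for $1\le i\le N$ and $\Psi_\pm'\ge\pm\varphi_\pm$, we
get $\Psi(t)\ge\Psi(\bar t\,)-2k\Theta$. Since $\varphi$ is monotone, a
summation by parts gives $|\sum_i\varphi_i(\xi_i-\bar\xi_i)|\le2k\Theta$. Thus
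$e^{M(\eta,\xi)}\ge e^{H(\bar t\,)-4k\Theta}P(\xi)$ for such $\xi$. By
Lemma~\ref{l:tube},
\[
0\;\le\;H(\bar t\,)-\log\sum_\xi e^{M(\eta,\xi)}\;\le\;4k\Theta+CN/k^2\;\le\;CR\;.
\]
Together with Lemmata \ref{l:two}, \ref{l:width}, and \ref{l:dual}, this proves
\eqref{goal}.
\end{proof}

\section{The shock case}\label{s:shock}

In this section $q<1$, $\varphi_-<\varphi_+$, and $\psi_+-\psi_-<E$. Let
$p_\pm:=g_\pm/(1-q)$. Then $p_-$ is decreasing, $p_+$ is increasing,
$p_\pm(\varphi_\pm)=1$, and $p_\pm(\psi_\pm)=0$. From
$1-q\le\alpha(1+e^{-\varphi_-})$ and its analogue on the right,
\begin{equation}\label{slope}
|p_\pm'|\ge e^{-\Theta}\quad\text{between }\varphi_-\text{ and }\varphi_+\;.
\end{equation}
This bound also holds in the fan case when $q<1$.

Set $I_-:=[\varphi_-,\psi_-\wedge\varphi_+]$ and
$I_+:=[\psi_+\vee\varphi_-,\varphi_+]$. A vector is admissible if and only if
$\varphi_0\in I_-$, $\varphi_N\in I_+$, and its increments lie in
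$[0,\epsilon]$. Dropping an additive constant,
\[
G(\eta,\varphi)=\sum_{i=0}^Nh(\eta_i,\varphi_i)
+\sum_{i=1}^Ns\Big(\frac{\varphi_i-\varphi_{i-1}}\epsilon\Big)
+b_-(\varphi_0)+b_+(\varphi_N)\;,
\]
where
\[
b_-(x):=\frac1\epsilon\int_{\varphi_-}^x\log\frac{1-p_-}{p_-}\;,\qquad
b_+(x):=\frac1\epsilon\int_x^{\varphi_+}\log\frac{1-p_+}{p_+}\;.
\]
We extend $b_\pm$ continuously, as constants, outside $I_\pm$. We first dispose
of extremely small fields.

\begin{lemma}\label{l:tiny}
If $\epsilon\le N^{-2}e^{-\Theta}$, then \eqref{goal} holds.
\end{lemma}

\begin{proof}
Let $\bar x\in(\varphi_-,\varphi_+)$ be the point where $p_-=p_+$, and let
$\bar p<1$ be the common value. If $\bar p\ge0$, replace $q$ by
$q':=1-(1-q)\bar p$. Then $g_\pm(\bar x)=1-q'$, so the product measure with
chemical potential $\bar x$ is stationary. If $\bar p<0$, then
$\psi_-<\bar x<\psi_+$, and we replace $q$ by $q':=e^{-(\psi_+-\psi_-)/N}$. The
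process becomes reversible, with chemical potentials within $E\le1/N$ of
$\bar x$. In both cases $q\le q'\le1$, and Lemma~\ref{l:lip} gives
$\log\mu^N(\eta)=\bar x\sum_i\eta_i+c+O(1)$.

Let $\varphi$ minimize $G(\eta,\cdot)$ and suppose that $\varphi_0>\bar x+1/N$.
Then $\bar p>0$, and $\varphi-r$ is admissible for small $r>0$. The derivative
of $\log[p/(1-p)]$ is at least $4$. Hence, by \eqref{slope},
\[
\frac d{dr}G(\eta,\varphi-r)\le N+1
-\frac4\epsilon\big[p_+(\varphi_N-r)-p_-(\varphi_0-r)\big]\le N+1-8N<0\;,
\]
a contradiction. Symmetrically, $\varphi_N\ge\bar x-1/N$. Since
$\varphi_N-\varphi_0\le1/N$, the minimum can be restricted to the vectors
within $2/N$ of $\bar x$. Therefore $G_*(\eta)=-\bar x\sum_i\eta_i+c+O(1)$.
\end{proof}

Assume from now on that $\epsilon>N^{-2}e^{-\Theta}$, and set
$K:=\Delta/\epsilon\le e^{CL}$. On an interval $J\subset I_\pm$, by
\eqref{slope}, both $p_\pm$ and $1-p_\pm$ lie between
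$e^{-\Theta}\operatorname{dist}(\cdot,\partial J)$ and $1$. Hence
\begin{equation}\label{logint}
\int_J\big\{|\log p_\pm|+|\log(1-p_\pm)|\big\}\le C\epsilon L
\qquad\text{if }|J|\le2\epsilon\;,
\end{equation}
and consequently
\begin{equation}\label{blip}
|b_\pm(x)-b_\pm(x')|\le CL\,\big(1+|x-x'|/\epsilon\big)\;.
\end{equation}
Moreover $|s(r)-s(r')|\le|r-r'|\log N+2/N$ on $[0,1]$. So for
$\sigma,\sigma'\in[0,1]^N$,
\begin{equation}\label{slip}
\sum_i|s(\sigma_i)-s(\sigma_i')|\le CL\qquad\text{if }
\sum_i|\sigma_i-\sigma_i'|\le1\;.
\end{equation}

Given an integer $K'\ge1$, let $\epsilon':=\Delta/K'$. The \emph{ladder} is the
set of points $x_j:=\varphi_-+j\epsilon'$, $0\le j\le K'$. A \emph{path} is a
sequence in the ladder with increments in $\{0,\epsilon'\}$. For $w_\pm\ge0$
vanishing outside the ladder, and $\eta\in\Sigma_n$, set
\begin{equation}\label{ladder}
F(\eta):=\sum_{\text{paths }(\varphi_0,\dots,\varphi_n)}w_-(\varphi_0)\,
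e^{-\sum_ih(\eta_i,\varphi_i)}\,w_+(\varphi_n)\;.
\end{equation}

\begin{lemma}\label{l:ladder}
If $\epsilon'\le\epsilon$ and, at each point $x$ of the ladder,
\begin{equation}\label{wineq}
w_\pm(x)\,p_\pm(x)+w_\pm(x\pm\epsilon')\,p_\pm(x\pm\epsilon')\ge w_\pm(x)\;,
\end{equation}
then \eqref{ladder} is a supersolution with $\lambda=1-q$. If these
inequalities, including $\epsilon'\le\epsilon$, are all reversed, it is a
subsolution.
\end{lemma}

\begin{proof}
The weights $e^{-h(1,x)}=1+e^x$ and $e^{-h(0,x)}=1+e^{-x}$ have product equal
to their sum. In the bulk relation at the sites $i,i+1$, the paths with
$\varphi_{i+1}=\varphi_i$ thus produce exactly the right hand side. A path with
$\varphi_i=x$ and $\varphi_{i+1}=x+\epsilon'$ contributes to the left hand side
a nonnegative multiple of
\[
(1+e^x)(1+e^{-x-\epsilon'})-q(1+e^{-x})(1+e^{x+\epsilon'})
=(1+e^{-x})(1+e^{x+\epsilon'})(e^{-\epsilon'}-q)\;.
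\]
At the left boundary, $\alpha e^{-h(0,x)}-\gamma e^{-h(1,x)}=(1-q)p_-(x)$. So
$\alpha F(0\zeta)-\gamma F(1\zeta)$ equals $(1-q)F(\zeta)$ with $w_-$ replaced
by the left hand side of \eqref{wineq}. The right boundary is symmetric.
\end{proof}

\begin{lemma}\label{l:one}
If $K<1$, then \eqref{goal} holds.
\end{lemma}

\begin{proof}
Let $F^+$ be \eqref{ladder} with $K'=1$ and $w_\pm$ the indicator of
$\{\varphi_\pm\}$. It is a supersolution by Lemma~\ref{l:ladder}. For
$\eta\in\Sigma_n$ let
\[
F^-(\eta):=\max_{0\le j\le n+1}\exp\Big\{-\sum_{i<j}h(\eta_i,\varphi_-)
-\sum_{i\ge j}h(\eta_i,\varphi_+)\Big\}\;.
\]
We claim that $F^-$ is a subsolution with $\lambda=1-q$. For the word
$\zeta10\zeta'$, the optimal $j$ does not separate the two displayed letters.
The same choice of potentials bounds from below the other three terms of the
bulk relation, and the required inequality follows as in
Lemma~\ref{l:ladder}. At the left boundary,
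$F^-(0\zeta)=e^{-h(0,\varphi_-)}F^-(\zeta)$,
$F^-(1\zeta)\ge e^{-h(1,\varphi_-)}F^-(\zeta)$, and $p_-(\varphi_-)=1$. The
right boundary is symmetric.

On $\Sigma_1$, $\log F^\pm$ and $\log\mu^1$ are $O(L)$, by Lemma~\ref{l:small}.
Since $\psi_+-\psi_-<\Delta<\epsilon$, we have $\theta_n<1$ for $n\ge1$. On
$\Sigma_N$, $F^+\le NF^-$. Hence Lemma~\ref{l:comp} gives
$\log\mu^N=\log F^-+c+O(L)$.

By \eqref{blip} and \eqref{slip},
$G(\eta,\varphi)=\sum_ih(\eta_i,\varphi_i)+O(L)$ for admissible $\varphi$. This
sum is concave. Its minimum over the nondecreasing vectors with values in
$[\varphi_-,\varphi_+]$ is attained at a step from $\varphi_-$ to $\varphi_+$
and equals $-\log F^-(\eta)$. Such a step is admissible, after changing at most
one end coordinate. So $G_*=-\log F^-+O(L)$.
\end{proof}

Assume from now on that $K\ge1$. We use the two ladders with spacings
$\epsilon^+:=\Delta/\lceil K\rceil$ and $\epsilon^-:=\Delta/\lfloor K\rfloor$,
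which satisfy
\[
\epsilon/2\le\epsilon^+\le\epsilon\le\epsilon^-\le2\epsilon\;,\qquad
|\epsilon/\epsilon^\pm-1|\le1/K\;.
\]
On either ladder define, for $x_k\in I_-$,
\[
w_-(x_k):=\prod_{j=1}^k\frac{p_-(x_{j-1})}{1-p_-(x_j)}\;,
\]
so that \eqref{wineq} is an equality on $I_-$. For $\epsilon^+$ set $w_-:=0$
outside $I_-$. For $\epsilon^-$ give the first point of the ladder beyond
$I_-$, if there is one, the same weight as its predecessor, and set $w_-:=0$
further on. Define $w_+$ symmetrically, and call $F^\pm$ the resulting
functions \eqref{ladder}. As $0\le p_\pm\le1$ on $I_\pm$ and $p_\pm<0$ beyond,
Lemma~\ref{l:ladder} shows that $F^+$ is a supersolution and $F^-$ a
subsolution.

The functions $\log p_\pm$ and $\log(1-p_\pm)$ are monotone. Comparing their
Riemann sums with the integrals and using \eqref{logint}, we get
$\log w_\pm=-(\epsilon/\epsilon')b_\pm+O(L)$ on the support of $w_\pm$. By
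\eqref{blip}, $|b_\pm|\le CLK$. Hence, on both ladders,
\begin{equation}\label{wb}
\log w_\pm=-b_\pm+O(L)\quad\text{on the support of }w_\pm\;.
\end{equation}

\begin{lemma}\label{l:sym}
Let $a\in\bb R^n$ and let $0\le k\le n$ be an integer. Denote by $e_k$ the sum
of $e^{a\cdot\xi}$ over $\xi\in\{0,1\}^n$ with $\sum\xi_i=k$, and by $M$ the
maximum of $a\cdot\sigma-\sum s(\sigma_i)$ over $\sigma\in[0,1]^n$ with
$\sum\sigma_i=k$. Then $M-\log(n+1)\le\log e_k\le M$.
\end{lemma}

\begin{proof}
The upper bound is the subadditivity of the entropy for the probability
$e^{a\cdot\xi}/e_k$. By Newton's inequalities $(e_j)$ is log-concave, so there
is $z>0$ such that $e_kz^k=\max_je_jz^j$. Then
$(n+1)e_kz^k\ge\prod_i(1+ze^{a_i})$. It remains to use
$\log(1+ze^{a_i})\ge\sigma_i(a_i+\log z)-s(\sigma_i)$.
\end{proof}

The upper bound in the next lemma rests on a covering argument in the spirit of
\cite{CD}. We use the following fact \cite[Theorem 2.7.5]{VW}. For every
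probability $Q$ on $\bb R$ and every $r>0$, the monotone functions from $\bb R$
to $[0,1]$ can be covered by at most $e^{C/r}$ balls of radius $r$ in $L_2(Q)$.

\begin{lemma}\label{l:top}
On $\Sigma_N$ we have $\log F^-\ge-G_*-CL$ and $\log F^+\le-G_*+CR$.
\end{lemma}

\begin{proof}
For $\hat\varphi\in\bb R^{N+1}$ let $T_{\hat\varphi}$ be the affine function
tangent to $\varphi\mapsto-\sum_ih(\eta_i,\varphi_i)$ at $\hat\varphi$. Since
$0\le-\partial_x^2h\le1/4$,
\begin{equation}\label{tang}
T_{\hat\varphi}(\varphi)\le-\sum_ih(\eta_i,\varphi_i)
\le T_{\hat\varphi}(\varphi)+\frac18\sum_i(\varphi_i-\hat\varphi_i)^2\;.
\end{equation}
Note also that, by \eqref{slip}, replacing $\epsilon$ with $\epsilon^\pm$ in
the second sum of $G$ changes it by $O(L)$, whenever the arguments of $s$
remain in $[0,1]$.

Let $\hat\varphi$ minimize $G(\eta,\cdot)$. In the ladder of spacing
$\epsilon^-$, let $x$ be the largest point with $x\le\hat\varphi_0$ and $x'$
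the smallest with $x'\ge\hat\varphi_N$. Keep in $F^-(\eta)$ only the paths
$\varphi$ such that $(x,\varphi_0,\dots,\varphi_N,x')$ is a path too. Their
endpoints lie in the supports of $w_\pm$. By \eqref{wb} and \eqref{blip}, their
boundary weight is $\exp\{-b_-(\hat\varphi_0)-b_+(\hat\varphi_N)+O(L)\}$. Use
the first inequality in \eqref{tang}. Then apply the lower bound of
Lemma~\ref{l:sym}, with $n=N+2$ and with $\epsilon^-\sigma$ the vector of
increments of $(x,\hat\varphi_0,\dots,\hat\varphi_N,x')$. Since $-s\ge0$, the
two extra coordinates can be dropped, and we get
$\log F^-(\eta)\ge-G(\eta,\hat\varphi)-CL$.

For the second bound let $r:=(\Theta/N)^{1/3}$. Paths are monotone and take
values in an interval of length at most $\Theta$. There is thus a set of at
most $e^{C\Theta/r}$ vectors $\hat\varphi$ such that each path satisfies
$\sum_i(\varphi_i-\hat\varphi_i)^2\le(N+1)r^2$ for one of them. Group the paths
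in $F^+(\eta)$ according to this vector and to their endpoints, for which there
are at most $e^{CL}$ choices in $I_-\times I_+$. By \eqref{wb}, \eqref{tang},
and the upper bound of Lemma~\ref{l:sym}, the logarithm of the contribution of
a group is at most
\[
CL+Nr^2+\max_\varphi\Big\{T_{\hat\varphi}(\varphi)
-\sum_{i=1}^Ns\Big(\frac{\varphi_i-\varphi_{i-1}}{\epsilon^+}\Big)
-b_-(\varphi_0)-b_+(\varphi_N)\Big\}\;.
\]
The maximum is over the real vectors with the given endpoints and with
increments in $[0,\epsilon^+]$. These are admissible, so by \eqref{tang} the
maximum is at most $-G_*(\eta)+CL$. Finally $Nr^2+\Theta/r\le2R$.
\end{proof}

To apply Lemma~\ref{l:comp} we need a starting level beyond which $\theta_n<1$.
Let $D:=[(\psi_+-\psi_-)\vee0]/\epsilon$ and $m:=\lceil D\rceil+3$. The
definition \eqref{ladder} makes sense on $\Sigma_m$ even if $m>N$.

\begin{lemma}\label{l:bottom}
On $\Sigma_m$ we have $\log F^\pm=\log\mu^m+c+O(L)$, with the same $c$ for both
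signs.
\end{lemma}

\begin{proof}
Let $\epsilon'$ stand for either spacing. Suppose first that $D=0$, so that
$m=3$ and $I_-\cap I_+\ne\emptyset$. A path with nonzero weight stays within
$C\epsilon$ of some point of $I_-\cap I_+$. Conversely, each point of
$I_-\cap I_+$ is so approximated by such a path, namely one joining the two
adjacent points of the ladder. There are at most $e^{CL}$ paths and
$\sum_ih(\eta_i,\varphi_i)=O(\Theta)$. By \eqref{wb} and \eqref{blip},
$\log F^\pm=-\min_{I_-\cap I_+}(b_-+b_+)+O(L)$. We conclude by
Lemma~\ref{l:small}.

Suppose now that $D>0$. Then $\varphi_-<\psi_-<\psi_+<\varphi_+$, so that
$m\le K+4$ and $m\epsilon\le C\Theta$. The number
$D':=(\psi_+-\psi_-)/\epsilon'$ satisfies $|D'-D|\le1$. Fewer than $D'+2\le m$
jumps are needed to go from $I_-$ to $I_+$ along the ladder, so a path with
nonzero weight exists. Each such path starts below $\psi_-+\epsilon'$ and ends
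above $\psi_+-\epsilon'$, and hence has at least $m-7$ jumps. Therefore there
are at most $e^{CL}$ such paths, and they satisfy
$\varphi_i=\psi_-+i\epsilon+O(\epsilon)$. By \eqref{wb} and \eqref{blip},
\[
\log F^\pm(\eta)=-\sum_{i=0}^mh(\eta_i,\psi_-+i\epsilon)
-b_-(\psi_-)-b_+(\psi_+)+O(L)\;.
\]
On the other hand, let $|n-D|\le4$. Multiplying $\delta$ by
$e^{(n-D)\epsilon}$ makes the process on $\Sigma_n$ reversible, with chemical
potentials $\psi_-+i\epsilon$. By Lemma~\ref{l:lip},
\begin{equation}\label{neareq}
\log\mu^n(\eta)=-\sum_{i=0}^nh(\eta_i,\psi_-+i\epsilon)+c+O(\Theta)\;.
\end{equation}
The choice $n=m$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}: the shock case]
By Lemmata \ref{l:tiny} and \ref{l:one} we may assume that
$\epsilon>N^{-2}e^{-\Theta}$ and $K\ge1$. If $N\ge m$, then \eqref{goal}
follows from Lemmata \ref{l:comp}, \ref{l:top}, and \ref{l:bottom}.

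If $N<m$ and $D=0$, then $N=2$, and both $\log\mu^N$ and $G_*$ have oscillation
$O(L)$. If $N<m$ and $D>0$, then $D<N<D+4$. Each admissible vector satisfies
$|\varphi_i-\psi_--i\epsilon|\le4\epsilon$, and $N\epsilon\le C\Theta$. Hence
$G_*(\eta)=-\sum_i\eta_i(\psi_-+i\epsilon)+c+O(\Theta)$, and \eqref{goal}
follows from \eqref{neareq} with $n=N$.
\end{proof}

\section{The weak and the strong asymmetric limit}\label{s:lim}

In this section we prove the remaining statements of Section~\ref{s:res}.

\begin{proof}[Proof of Corollary~\ref{t:unif}]
The profile $\rho$ enters $\mc G$ only through the term $-\int\rho\varphi$.
Since admissible profiles are monotone, an integration by parts gives
$|U(\rho)-U(\rho')|\le2\Theta\,d(\rho,\rho')$. The functionals $U-U(0)$ with
$\Theta\le\Theta_0$ thus form a precompact subset of $C(\mc M)$. Under the
uniform measure on $\Sigma_N$, $\pi^N$ satisfies the large deviation principle
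with rate function $\int s(\rho)+\log2$. The convergence in Varadhan's lemma is
uniform on precompact subsets of $C(\mc M)$, because both sides are
$1$-Lipschitz in the uniform norm. Apply it to $f+U$ and to $U$, and use
Theorem~\ref{t:main}.
\end{proof}

The same argument proves the large deviation principle along any sequence for
which $N^{-1}\log\mu^N$ is, up to constants and to a uniform $o(1)$, the
negative of a fixed continuous functional of $\pi^N$.

\begin{proof}[Proof of Theorem~\ref{t:robin}]
Note that $\kappa/N\to1$. By Lemma~\ref{l:lip}, at the cost of changing
$\log\mu^N$ by $o(N)$, we may assume that $E$ and $\psi_\pm$ equal their
limits, and that $\kappa\alpha=A_-$, $\kappa\beta=A_+$ whenever these are
finite. If both are finite, or if $\psi_+-\psi_-=E$, then $U$ does not depend
on $N$ and the proof is complete.

Otherwise, write $U^N$ and $\varphi^N_\pm$ for the quantities at size $N$. We
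have $\varphi_\pm^N\to\varphi_\pm$. By the Lipschitz bound above, it is enough
to show that $U^N\to U$ pointwise, up to constants. If $\varphi_-=\varphi_+$
this is clear, since all admissible profiles converge uniformly to $\varphi_-$.
For the other cases we describe the effect of $A_-=\infty$. The right endpoint
is treated in the same way, simultaneously if necessary.

In the shock case $\varphi(0)$ is constrained to $[\varphi_-^N,\psi_-]$, which
shrinks to $\{\psi_-\}$. On this interval
\[
\osc B_-\le\frac1{E\min|p_-'|}\int_0^1\!dp\,\Big|\log\frac{1-p}p\Big|
\;\longrightarrow\;0\;.
\]
The admissible sets contain the limiting one. They are equi-Lipschitz and their
limit points belong to the limiting one. The lower semicontinuity of
$\int\ell_E(\varphi')$ gives the convergence of the infima.

In the fan case normalize $B_-$ so that it vanishes at
$(\varphi_-+\varphi_+)/2$. It is nonincreasing and tends to $0$ locally
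uniformly on $(-\infty,\psi_-)$. Consider $\mc G$ without the term $B_-$. The
upper limit of $U^N(\rho)$ is at most its supremum under the constraint
$\varphi(0)\le\psi_-$. The lower limit is at least its supremum under
$\varphi(0)<\psi_-$. These two suprema agree by concavity. They also equal the
supremum under $\varphi(0)=\psi_-$. Indeed, since $\ell_E$ is decreasing on
$\mc I$, adding $(\psi_--\varphi(0))[(1-u/r)\vee0]$ to $\varphi$ does not
decrease $\int\ell_E(\varphi')$, and it changes $\int h(\rho,\varphi)$ by
$O(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:asy}]
Constants may now depend on $\Theta_0$. Since $U$ and $U_\asy$ have bounded
oscillation, in (i) we may assume that $E\ge2\Theta_0$. Then \eqref{orient} is
strict. If $\varphi_-=\varphi_+$ we have $U=U_\asy$, so assume that
$\varphi_-\ne\varphi_+$.

We have $\ell_E(v)=s(v/E)+\log E$. On $(-\infty,0]$ the function $s$ is
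nonnegative and concave, and on $[0,1]$ it is nonpositive and convex. By
Jensen's inequality, each admissible $\varphi$ satisfies
\[
\Big|\int_0^1\!du\,s(\varphi'/E)\Big|
\le\Big|s\Big(\frac{\varphi(1)-\varphi(0)}E\Big)\Big|\le C\,\frac{\log E}E\;.
\]
Moreover $|B_\pm'|=E^{-1}\big|\log|1-1/p_\pm|\big|$. By \eqref{slope}, the
oscillation of $B_\pm$ over the admissible endpoint values is at most $C/E$.
Hence $\mc G(\rho,\varphi)=\int h(\rho,\varphi)+c+O(E^{-1}\log E)$, uniformly
in $\rho$ and in $\varphi\in\mc F$.

In the fan case $\mc F$ is dense in $L_1$ in the set of nonincreasing functions
with values in $[\varphi_+,\varphi_-]$. In the shock case each
$\varphi\in\mc F$ is a mixture of steps from $\varphi_-$ to $\varphi_+$, so
that $\int h(\rho,\varphi)\ge U_\asy(\rho)$ by concavity. Conversely, each step
is within $L_1$ distance $\Delta^2/E$ of an admissible ramp of slope $E$. This
proves the bound on $\osc(U-U_\asy)$, and the bound on $|S-S_\asy|$ follows.

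For $q>0$, (ii) follows from (i) and Theorem~\ref{t:main}. The functional
$U_\asy$ depends continuously on $\varphi_\pm$ in the uniform norm. So the case
$q=0$ is obtained by letting $q\downarrow0$ at fixed $N$, and the last
statement follows from (ii).
\end{proof}

We finally show that the error term is optimal. The mechanism is the familiar
one for a random walk conditioned to stay on one side of a curved barrier, see
e.g.\ \cite{FS}.

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Constants may now depend on the rates. By Theorem~\ref{t:asy} (i),
$N\osc(U-U_\asy)=O(\log N)$. Let $F$ be as in Lemma~\ref{l:two} and set
\[
\Gamma(\eta):=\log[(1-q)^NF(\eta)]+NU_\asy(\pi^N(\eta))\;.
\]
It is enough to show that $\osc\Gamma\ge c_1N^{1/3}-C\log N$ for some $c_1>0$.
Since $x_\pm(t)$ converges exponentially fast to $\varphi_\pm$, we have
$\Psi_\pm(t)=\pm\varphi_\pm t+O(1)$ for $t\ge0$.

For the full configuration, $t_i\ge t_0$ for all $i$. Restrict the integral in
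\eqref{two} to $0\le t_0-\epsilon^{-1}\log N\le1$, where
$\prod_{i=1}^N(1-q^{t_i})\ge1/4$. This gives
$(1-q)^NF\ge N^{-C}(1+e^{\varphi_+})^{N}$. As
$U_\asy(1)=-\log(1+e^{\varphi_+})$, we get $\Gamma\ge-C\log N$ at this
configuration.

Next let $\varphi_i:=\varphi_--i\Delta/N$ and $\bar\xi_i:=1/(1+e^{\varphi_i})$.
Choose $\eta$ with $|\sum_{j\le i}(\eta_j-\bar\xi_j)|\le1$ for all $i$. For
monotone bounded arguments, replacing $\eta_i$ by $\bar\xi_i$ changes
$\sum_ih(\eta_i,\cdot)$ by $O(1)$, and $h(\bar\xi_i,\cdot)$ is maximal at
$\varphi_i$. By \eqref{riem},
\begin{equation}\label{up}
NU_\asy(\pi^N(\eta))\le\sum_ih(\eta_i,\varphi_i)+C\;.
\end{equation}
Let $P$ be the product measure with means $\bar\xi_i$. A summation by parts
gives
\[
e^{-\varphi_-t_0+\varphi_+t_{N+1}}
=P(\xi)\exp\Big\{-\sum_{i=0}^Nh(\eta_i,\varphi_i)
-\frac\Delta N\sum_{i=1}^Nt_i\Big\}\;.
\]
Bound $(1-q)w(t)$ by $\mb 1\{t>0\}$, integrate over $t_0$, and use \eqref{up}.
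We obtain
\[
e^{\Gamma(\eta)}\le C\,\bb E_P\exp\Big\{-\frac\Delta N
\sum_{i=1}^N\big(t_i-\min_{1\le j\le N}t_j\big)\Big\}\;.
\]
Take $\lfloor N/2l\rfloor$ disjoint blocks of $2l$ consecutive indices in
$\{1,\dots,N\}$, where $l:=\lfloor N^{2/3}\rfloor$. For each block let $Y$ be
the sum of $t_i$ over its second half minus the sum over its first half. Then
$|Y|$ is at most the sum of $t_i-\min_jt_j$ over the block, and the variables
$Y$ of different blocks are independent. Each of them is a constant plus a
linear combination of the $\xi_j$, with coefficients bounded by $l$ and with
variance of order $l^3\asymp N^2$. By the Berry--Esseen theorem there is
$c_2>0$ such that $P(|Y|\ge c_2N)\ge1/2$ for all blocks and all large $N$. Each
block thus contributes a factor at most $(1+e^{-c_2\Delta})/2<1$. Hence
$\Gamma(\eta)\le C-c_1N^{1/3}$, which concludes the proof.
\end{proof}

\end{document}
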